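\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bbm,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\SH}{\mathcal{SH}}
\newcommand{\syn}{\mathrm{Syn}_{\mathbb F_2}}
\newcommand{\Pu}{\mathcal P}
\newcommand{\mgl}{\mathrm{MGL}}
\newcommand{\mo}{\mathrm{MO}}
\newcommand{\F}{\mathbb F_2}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\sph}{\mathbb S}
\newcommand{\un}{\mathbbm 1}
\newcommand{\ce}{\check{\mathrm C}}
\DeclareMathOperator{\rr}{Re}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\cof}{cofib}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\colim}{colim}

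\title{\textsc{Real isotropic spectra and Weierstrass approximation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short geometric proof of Tanania's theorem that real isotropic cellular spectra are equivalent to $\F$-synthetic spectra, with $\rho$ corresponding to the synthetic parameter. The main point is that a topological null-homotopy can be approximated by an algebraic one, defined away from a subvariety without real points. The proof uses no spectral sequence, no completion and no computation of isotropic motivic cohomology. The equivalence is symmetric monoidal, and extends to all real closed fields by rigidity.
\end{abstract}

\section{Introduction}

Building on Vishik's isotropic motives \cite{Vi}, Tanania \cite{T} studies the localization $\SH^{iso}(\R)$ of $\SH(\R)$ in which the quadrics $\sum x_i^2=0$ become zero. His main theorem identifies its cellular part with Pstr\k{a}gowski's category $\syn$ of $\F$-synthetic spectra \cite{P}. A functor from real Artin-Tate motivic spectra to $\syn$ had been constructed earlier, in a completed setting, by Burklund, Hahn and Senger \cite[Proposition 7.6]{BHS}.

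The proof in \cite{T}, which is the only one we know of, compares two deformations fiber by fiber. It starts from Vishik's computation of isotropic motivic cohomology and determines the isotropic Brown-Peterson spectrum and its cooperations. It then establishes completeness of the cofiber of $\rho$ and runs an Adams-Novikov spectral sequence, along the lines of \cite{GWX}. The generic fiber comes from Bachmann's theorem on real \'etale homotopy theory \cite{B}. However, the isotropic localization has a simple geometric meaning: it does not distinguish a variety from a Zariski neighborhood of its real points. This is the setting in which polynomial approximation works, which suggests the following question.

\begin{ques}
Can one compare real isotropic spectra with topology directly, without computing either fiber?
\end{ques}

\textbf{Main results.} We show that one can, and obtain the theorem \cite[Theorem 1.4]{T} in the following form.

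\begin{thm}[Theorems \ref{main} and \ref{closed}]\label{intro}
For $k=\R$, and more generally for every real closed field $k$, there is a symmetric monoidal equivalence of stable $\infty$-categories
$$\Theta:\SH^{iso}_{cell}(k)\xrightarrow{\simeq}\syn$$
that carries $\rho$ to the synthetic parameter $\lambda$, up to a sign.
\end{thm}

The geometric content lies in the next statement, both halves of which come from the Stone-Weierstrass theorem.

\begin{thm}[Propositions \ref{surj} and \ref{inj}]\label{geom}
Real realization $\pi_{p,q}(\un^{iso})\to\pi_{p-q}(\sph)$ is surjective for $p>2q$ and injective for $p\geq 2q$.
\end{thm}

In \cite[Proposition 6.5]{T}, this is a consequence of the computation of the two fibers. Here it is the starting point. Together with standard facts about cobordism, it shows that the extensions and retracts of the spheres $\Sigma^{2q,q}\un^{iso}$ form a copy of the category of finite spectra. The functor $\Theta$ is then the restricted Yoneda embedding. The results that we quote for the case $k=\R$ are listed in Section 2. None of them concerns isotropic spectra, and no result of \cite{T} is used.

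To our knowledge, the proof of Theorem \ref{geom} and the deduction of Theorem \ref{intro} from it are new, but several of the techniques are borrowed. Approximation by means of one-parameter subgroups is Gromov's method of sprays, used for real homogeneous spaces by Bochnak and Kucharz \cite{BK}. Lemma \ref{lift} was suggested by the duality between affine quadrics studied by Hu and by Bachmann and Vishik \cite{BV}. Cobordism enters Proposition \ref{ff} much as it enters the Nash-Tognoli theorem \cite[Section 14.1]{BCR}, and the link between $\mo$ and $\syn$ is already used in \cite{BHS}. The proof of Theorem \ref{main} adapts the descriptions of motivic spectra as sheaves on pure objects due to Pstr\k{a}gowski \cite[Section 7]{P} and to Haine and Pstr\k{a}gowski \cite{HP}. Proposition \ref{finite} is related to the cellularity of $\syn$, for which see \cite{L}. Section 7 follows Suslin's rigidity method \cite{S}.\\

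\textbf{Outline.} Section 2 contains notation and quoted results. In Section 3, we describe isotropic homotopy classes in terms of round algebraic spheres. In Section 4, we prove Theorem \ref{geom}. In Section 5, we identify pure isotropic spectra with finite spectra, and in Section 6 we finish the proof over $\R$. Section 7 is needed only for other real closed fields.

\section{Notation}

\begin{tabular}{c|l}
$\SH$, $\SH^{\omega}$, $\sph$ & spectra, finite spectra, the sphere spectrum\\
$\SH(k)$, $\un$ & motivic spectra over $k$, the motivic sphere spectrum\\
$T^n$ & $\A^n/(\A^n\setminus 0)$; stably, $\Sigma^{2n,n}\un$ for any $n\in\Z$\\
$\rho$ & the map $\Sigma^{-1,-1}\un\to\un$ given by $-1\in k^\times$\\
$Q_N$ & the projective quadric $x_1^2+\dots+x_{2^N}^2=0$, for $N\geq1$\\
$\ce(W)$ & the \v{C}ech nerve of $W\to\mathrm{Spec}(k)$\\
$\rr$ & real realization, stable or unstable\\
$\Map$, $\map$ & mapping space, mapping spectrum\\
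$\sing F$ & the presheaf $W\mapsto|F(W\times\Delta^\bullet)|$
\end{tabular}\\

We omit $\Sigma^\infty$ from the notation, and we work over $\R$ until Section 7. We freely use the foundations of motivic homotopy theory: excision, homotopy purity, Poincar\'e duality for $\mgl$, and the fact that $\rr$ is symmetric monoidal and preserves colimits. Apart from textbook material, we quote the following results.

\begin{enumerate}
\item[(A)] For $n\geq1$, let $Y_n\subset\A^{2n+1}$ be the quadric $\sum_{i=1}^n x_iy_i=z(1+z)$, pointed by the origin $o$. There is a pointed motivic equivalence $Y_n\simeq T^n$, and the open neighborhood $Y_n^\circ\coloneqq Y_n\setminus\{x=0,\,z=-1\}$ of $o$ is $\A^1$-contractible \cite[Theorems 2.2.5 and 3.1.1]{ADF}.

\item[(B)] For $U$ smooth and affine, the canonical map from $(\sing Y_n)(U)$ to the unstable motivic mapping space $\Map(U,Y_n)$ is an equivalence \cite[Theorem 4.2.2]{AHW}.

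\item[(C)] For $W$ smooth and $p>2q$, one has $\mgl^{p,q}(W)=0$ \cite[Theorem B.1]{BKWX}. This standard consequence of the Hopkins-Morel-Hoyois theorem is also an input of \cite{T}.

\item[(D)] The unit $\sph\to\mo$ factors through the unit $\sph\to\mathrm H\F$ \cite{Th}, and the ring $\pi_*(\mo)$ is generated by the coefficients of its formal group law \cite{Q}.
\end{enumerate}

The definition and formal properties of $\syn$ are recalled in Section 6.

\section{Real isotropic spectra and round spheres}

In this section, we recall the isotropic localization and show how to lift isotropic homotopy classes to $\SH(\R)$.

\begin{dfn}[\cite{T}]
Set $E_N\coloneqq\cof(\ce(Q_N)_+\to\un)$ and $\un^{iso}\coloneqq\colim_NE_N$.
\end{dfn}

If a smooth scheme $W$ maps to $Q_N$, then $W\times\ce(Q_N)\simeq W$, and so $W_+\wedge E_N\simeq0$. Taking for $W$ the powers of $Q_N$, we see that $E_N$ is idempotent, and hence so is $\un^{iso}$. Thus $LE=E^{iso}\coloneqq\un^{iso}\wedge E$ is a smashing localization. Its image is $\SH^{iso}(\R)$, and $\SH^{iso}_{cell}(\R)$ is the localizing subcategory generated by the compact objects $LT^q$, $q\in\Z$. A map inverted by $L$ is called an isotropic equivalence. Since $Q_N(\R)=\emptyset$, we have $\rr(\un^{iso})\simeq\sph$, and therefore $\rr\circ L\simeq\rr$.

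\begin{dfn}
A real neighborhood in a smooth scheme $W$ is a Zariski open subset that contains $W(\R)$.
\end{dfn}

\begin{lem}\label{nbhd}
The inclusion of a real neighborhood $V\subset W$ is an isotropic equivalence.
\end{lem}
\begin{proof}
Stratify $W\setminus V$ by smooth affine schemes $Z$ with trivial normal bundle. By purity, it suffices to show that $L(Z_+)\simeq0$. As $Z(\R)=\emptyset$, the real Nullstellensatz \cite[Section 4.1]{BCR} shows that $-1$ is a sum of squares in $\mathcal O(Z)$. Hence $Z$ maps to some $Q_N$.
\end{proof}

Let $W$ be smooth, let $g:W\to\A^n$ be a morphism, and let $Z$ be open and closed in $g^{-1}(0)$. Put $W'\coloneqq W\setminus(g^{-1}(0)\setminus Z)$. Zariski excision gives the collapse map
$$W_+\to W/(W\setminus Z)\simeq W'/(W'\setminus Z)\xrightarrow{g}T^n.$$
It is compatible with pullback of the pair $(g,Z)$, and it is null if $Z=\emptyset$.

\begin{dfn}
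The round sphere $R_n\subset\A^{n+1}$ is the quadric $\sum_{i=1}^nx_i^2=z(1-z)$. We denote by $u_n:R_{n+}\to T^n$ the collapse map for $g=(x_1,\dots,x_n)$ and $Z$ the origin. For $n\geq2$, we denote by $X_n$ the affine quadric $1+a_2^2+\dots+a_n^2=0$.
\end{dfn}

\begin{lem}\label{round}
The maps $u_n$ have the following properties.
\begin{enumerate}
\item The projection and $u_n$ define an isotropic equivalence $R_{n+}\to\un\vee T^n$. In particular, $Lu_n$ is a split epimorphism.
\item The composite $(X_n\times R_n)_+\to R_{n+}\xrightarrow{u_n}T^n$ is null.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Since $g$ is \'etale at the origin, $(R_n\setminus0)_+\to R_{n+}\to T^n$ is a cofiber sequence. The open set $\{z\neq0\}$ is a real neighborhood in $R_n\setminus0$. The stereographic projection $w=x/z$ identifies it with the real neighborhood $\{1+\sum w_i^2\neq0\}$ in $\A^n$. By Lemma \ref{nbhd}, $(R_n\setminus0)_+\to\un$ is an isotropic equivalence.

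(2) On $X_n\times R_n\times\A^1$, with last coordinate $t$, consider the two maps
\begin{align*}
g'&=(x_1,\ x_2-ta_2x_1,\ \dots,\ x_n-ta_nx_1),\\
g''&=((1-t)x_1+t,\ x_2-a_2x_1,\ \dots,\ x_n-a_nx_1).
\end{align*}
On the zero locus of $g'$ we have $x=0$, and on that of $g''$ we have $\sum x_i^2=x_1^2(1+\sum a_i^2)=0$. So $z(1-z)$ vanishes on both, and the condition $z=0$ selects an open and closed part of each. The resulting collapse maps are two consecutive $\A^1$-homotopies. The first starts at the given composite. The second ends at the null map, because $g''$ has no zeros for $t=1$.
\end{proof}

\begin{lem}\label{lift}
For every $\alpha\in\pi_{p,q}(\un^{iso})$, there are integers $n$, $r$ and a map $\beta:\Sigma^{p,q}(R_n^{\times r})_+\to T^{nr}$ in $\SH(\R)$ such that $L\beta=\alpha\wedge Lu_n^{\wedge r}$.
\end{lem}
\begin{proof}
By compactness, $\alpha$ comes from $\pi_{p,q}(E_N)$ for some $N$. Let $n=2^N$. Then $Q_N$ is covered by open copies of $X_n$, so $\ce(X_n)\simeq\ce(Q_N)$. Put $J\coloneqq\cof(X_{n+}\to\un)$, and form $J^\infty\coloneqq\colim_rJ^{\wedge r}$ along the isotropic equivalence $\un\to J$.

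The map $\un\to J$ becomes null after smashing with $X_{n+}$, because the diagonal splits the projection $X_n\times X_n\to X_n$. Hence $X_{n+}\wedge J^\infty\simeq0$, and so $\ce(X_n)_+\wedge J^\infty\simeq0$. This gives a map $E_N\to E_N\wedge J^\infty\simeq J^\infty$ under $\un$. By compactness again, $\alpha=L\alpha'$ for some $\alpha'\in\pi_{p,q}(J^{\wedge r})$.

By Lemma \ref{round}(2), $u_n$ extends to a map $\bar u:J\wedge R_{n+}\to T^n$. We take for $\beta$ the composite
$$\Sigma^{p,q}(R_n^{\times r})_+\xrightarrow{\alpha'\wedge1}J^{\wedge r}\wedge(R_n^{\times r})_+\xrightarrow{\bar u^{\wedge r}}T^{nr}.$$
\end{proof}

\section{Weierstrass approximation}

We now prove Theorem \ref{geom}, beginning with the easier half.

\begin{prop}\label{surj}
For $p>2q$, the map $\rr:\pi_{p,q}(\un^{iso})\to\pi_{p-q}(\sph)$ is surjective.
\end{prop}
\begin{proof}
Since $\rr(\rho)$ is an equivalence, multiplication by powers of $\rho$ reduces us to the case $p=2q+1$. Represent a class in $\pi_{q+1}(\sph)$ by a continuous map $R_{n+q}(\R)\to\R^n\setminus0$. A close polynomial approximation is homotopic to it, and defines a morphism $V\to\A^n\setminus0$ on a real neighborhood $V\subset R_{n+q}$. The unreduced suspension of $\A^n\setminus0$ is $T^n$, and that of $V$ is isotropically equivalent to $\Sigma T^{n+q}$ by Lemmas \ref{nbhd} and \ref{round}(1). We get a map $\Sigma LT^{n+q}\to LT^n$ that realizes the given class up to a sign.
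\end{proof}

For injectivity, we need to approximate null-homotopies.

\begin{lem}\label{approx}
Let $U$ be a smooth affine scheme with $U(\R)$ compact, and let $c\geq0$ and $n\geq1$. If a map of pointed motivic spaces $f:S^c\wedge U_+\to T^n$ has null real realization, then $Lf=0$.
\end{lem}
\begin{proof}
By (A), we may replace $T^n$ with $Y\coloneqq Y_n$. We will deform $f$ until it sends all real points into the contractible open set $Y^\circ$.

\emph{Step 1: families of maps.} For a presheaf of spaces $G$ on smooth schemes, let $G^{reg}(W)\coloneqq\colim_VG(V)$, where $V$ runs over the real neighborhoods in $W$. This is again a presheaf, since real neighborhoods are stable under preimages and finite intersections. The presheaf $F(W)\coloneqq\Map_{\SH(\R)}(W_+,LY)$ is $\A^1$-invariant, and $F\simeq F^{reg}$ by Lemma \ref{nbhd}. Therefore the canonical map $Y\to F$ extends to
\begin{equation}\label{ext}
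\sing Y\to\sing(Y^{reg})\to\sing(F^{reg})\simeq F.
\end{equation}
The same construction applies to $(Y^\circ,o)$, and $LY^\circ\simeq0$. By naturality, \eqref{ext} is null on $\sing((Y^\circ)^{reg})$.

View $f$ as a map $S^c\to\Map(U,Y)$. By (B) and simplicial approximation, it is freely homotopic to a simplicial map $K\to(\sing Y)(U)$, where $K$ is a finite ordered simplicial complex with $|K|\cong S^c$. Place the vertices of $K$ at the standard basis vectors of $\R^m$, and let $\Delta^\sigma\subset\A^m$ be the affine span of a simplex $\sigma$. Our simplicial map is then a family of morphisms
$$f_\sigma:U\times\Delta^\sigma\to Y$$
compatible with faces. More generally, a compatible family defined on real neighborhoods gives a map $|K|\to F(U)$ through \eqref{ext}. Two families that are the ends of such a family over $U\times\A^1$ give homotopic maps, since $F$ is $\A^1$-invariant. We must show that the map given by $(f_\sigma)$ is homotopic to the constant map at $0$.

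\emph{Step 2: the compact part.} The $f_\sigma$ restrict to a continuous map $f_\R:B\to Y(\R)$ on the compact set $B\coloneqq U(\R)\times|K|$. By hypothesis, $f_\R$ is homotopic to the constant map at $o$. Writing $Y$ as $(z+\frac12)^2-\sum x_iy_i=\frac14$, we see that $H\coloneqq\mathrm{SO}(n+1,n)$ acts on $Y$, transitively on real points. Lifting the homotopy along the fiber bundle $H(\R)\to Y(\R)$ and taking inverses, we find $\gamma:B\to H(\R)$, homotopic to the constant map $1$, with $\gamma\cdot f_\R=o$.

The Lie algebra of $H$ is simple and split, so it has a basis of nilpotent matrices: the nilpotent elements span a non-zero ideal. The product of the corresponding one-parameter subgroups is a chart of $H(\R)$ near $1$. By subdividing the homotopy from $1$ to $\gamma$, we write $\gamma$ as a finite product of maps with values in this chart. Hence
$$\gamma=\exp(v_1e_1)\cdots\exp(v_le_l)$$
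for some nilpotent $e_i$ and continuous $v_i:B\to\R$. By Stone-Weierstrass, we can approximate $v_i$ uniformly on $B$ by $w_i\in\mathcal O(U\times\A^m)$. As the $e_i$ are nilpotent, the formula
$$\exp(sw_1e_1)\cdots\exp(sw_le_l)\cdot f_\sigma,\qquad s\in\A^1,$$
defines a compatible family of morphisms over $U\times\A^1$. It joins $(f_\sigma)$ to a family $(g_\sigma)$. Since $Y^\circ(\R)$ is a neighborhood of $o$, the family $(g_\sigma)$ sends $B$ into $Y^\circ(\R)$ if the approximation is close enough.

\emph{Step 3: the remaining real points.} Consider the rational map
$$\phi(t_1,\dots,t_m)\coloneqq\frac{(t_1^2,\dots,t_m^2)}{t_1^2+\dots+t_m^2}.$$
It preserves each $\Delta^\sigma$, is defined at all of its real points, and sends them into the topological simplex $|\sigma|$. Thus $g_\sigma(u,(1-s)t+s\phi(t))$ is a compatible family over $U\times\A^1$, defined on real neighborhoods. At $s=0$ it is $(g_\sigma)$. At $s=1$ it sends all real points into $Y^\circ$, so it lies in $\sing((Y^\circ)^{reg})(U)$. By Step 1, the associated map $|K|\to F(U)$ is null.
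\end{proof}

\begin{prop}\label{inj}
For $p\geq2q$, the map $\rr:\pi_{p,q}(\un^{iso})\to\pi_{p-q}(\sph)$ is injective.
\end{prop}
\begin{proof}
Suppose that $\rr(\alpha)=0$. Choose $\beta$ as in Lemma \ref{lift}, and put $U\coloneqq R_n^{\times r}$ and $c\coloneqq p-2q$. Then $\rr(\beta)=0$. By compactness \cite[Theorem 5.2]{Vo}, for large $j$ the stable map $\beta$ is represented by a map of pointed motivic spaces
$$b:S^c\wedge U_+\wedge T^j\to T^{nr-q+j}.$$
The realization of $b$ is a stably null map of finite complexes, so after increasing $j$ we may assume that it is null. Lemma \ref{approx}, applied to $U\times R_j$, gives $L(b\circ(1\wedge u_j))=0$. Since $Lu_j$ and $Lu_n$ are split epimorphisms, we get $L\beta=0$ and then $\alpha=0$.
\end{proof}

\section{Pure isotropic spectra}

In this section and the next we work in $\SH^{iso}(\R)$, and we write $T^q$ for $LT^q$.

\begin{dfn}
The category $\Pu$ of pure isotropic spectra is the smallest full subcategory of $\SH^{iso}_{cell}(\R)$ that contains $T^q$ for all $q\in\Z$ and is closed under extensions and retracts.
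\end{dfn}

Pure objects are compact and dualizable, and they realize to finite spectra. Moreover, $\Pu$ is closed under smash products and duals.

Recall that $\mgl^{iso}=\colim_nM_n$, where $T^n\wedge M_n$ is the localized Thom space of the tautological bundle on $\mathrm{Gr}_n(\A^{2n})$. Taking real points gives $\rr(\mgl^{iso})\simeq\mo$ as ring spectra. Let $\overline M$ be the cofiber of the unit $\un^{iso}\to\mgl^{iso}$.

\begin{lem}\label{cob}
The following statements hold.
\begin{enumerate}
\item Both $M_n$ and $\cof(\un^{iso}\to M_n)$ are pure.
\item For $P,P'\in\Pu$ and $i>0$, we have $[P,\Sigma^i\mgl^{iso}\wedge P']=0$.
\item The map $\rr:\pi_{2q,q}(\mgl^{iso})\to\pi_q(\mo)$ is surjective.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Filter the Grassmannian by open sets, starting from a big cell containing the base point and adding one Schubert cell at a time. By purity, this filters $M_n$ with quotients of the form $T^j$, and the first stage is the unit.

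(2) It suffices to show that $\map(T^q,\mgl\wedge\un^{iso})$ is connective for all $q$. For $W$ smooth and projective of dimension $d$, we have $\mgl_{p,q}(W)\cong\mgl^{2d-p,d-q}(W)$, which vanishes for $p<2q$ by (C). In $\SH(\R)$, the spectrum $\un^{iso}$ is built by colimits from such $W_+$, and the claim follows.

(3) Realization carries the canonical orientation of $\mgl$ to that of $\mo$, and it is compatible with the Segre maps. So it carries one formal group law to the other, and (D) applies.
\end{proof}

\begin{prop}\label{ff}
Let $P$ be pure and let $E$ be a filtered colimit of pure objects. Then $\Map(P,E)\to\Map(\rr P,\rr E)$ is an equivalence.
\end{prop}
\begin{proof}
The functor $\Phi(E)\coloneqq\fib(\map(\un^{iso},E)\to\rr E)$ preserves colimits. Theorem \ref{geom} says that $\pi_i\Phi(T^q)=0$ for all $i\geq0$ and all $q$. The same vanishing then holds for filtered colimits of pure objects, and in particular for $T^q\wedge\overline M$ by Lemma \ref{cob}(1). By Lemma \ref{cob}(2) and (3), we also have $\pi_{-1}\Phi(T^q\wedge\mgl^{iso})=0$. The exact sequence
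$$\pi_0\Phi(T^q\wedge\overline M)\to\pi_{-1}\Phi(T^q)\to\pi_{-1}\Phi(T^q\wedge\mgl^{iso})$$
now gives $\pi_{-1}\Phi(T^q)=0$. It follows that $\pi_i\Phi(P^\vee\wedge E)=0$ for all $i\geq-1$. Since $\Phi(P^\vee\wedge E)$ is the fiber of $\map(P,E)\to\map(\rr P,\rr E)$, we are done.
\end{proof}

\begin{dfn}
A cofiber sequence $A'\to A\to A''$ of finite spectra is $\F$-exact if it induces a short exact sequence in mod 2 homology.
\end{dfn}

\begin{prop}\label{finite}
The symmetric monoidal functor $\rr:\Pu\to\SH^\omega$ is an equivalence. Its inverse $\psi$ sends $\F$-exact sequences to cofiber sequences in $\SH^{iso}_{cell}(\R)$.
\end{prop}
\begin{proof}
Full faithfulness is a case of Proposition \ref{ff}. Consider an $\F$-exact sequence $\rr P'\to A\to\rr P''$ with $P'$ and $P''$ pure. Its boundary map $\delta:\rr P''\to\Sigma\rr P'$ is zero in mod 2 homology. So it becomes null in $\mathrm H\F\wedge\Sigma\rr P'$, and by (D) also in $\mo\wedge\Sigma\rr P'$. Hence $\delta$ lifts to $\rr(\overline M\wedge P')$. By Proposition \ref{ff}, $\delta$ is then the realization of a composite
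$$P''\to\overline M\wedge P'\to\Sigma P'.$$
The fiber of this composite is pure. Thus the given sequence is the realization of a cofiber sequence of pure objects.

It remains to prove essential surjectivity. The essential image contains the spheres, and we have just seen that it is closed under $\F$-exact extensions. It is closed under retracts, since $\Pu$ is idempotent complete. Given a finite spectrum $A$, decompose its integral homology into cyclic groups. For each summand of odd order in degree $n$, add to $A$ a wedge summand $\Sigma^n\sph/2$. The homology of the resulting spectrum $A^+$ is a sum of cyclic groups of even or infinite order. By \cite[Proposition 4C.1]{H}, $A^+$ has a cell structure with one cell for each summand $\Z$, and two cells with differential $d$ for each summand $\Z/d$. All cellular differentials vanish mod 2, so the skeleta exhibit $A^+$ as an iterated $\F$-exact extension of spheres. Therefore $A^+$ and its retract $A$ lie in the essential image.
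\end{proof}

\section{Comparison with $\F$-synthetic spectra}

By definition, $\syn$ is the category of additive sheaves of spectra on $\SH^\omega$, where a cover is a single map that is surjective in mod 2 homology. We need three formal facts from \cite[Sections 2 and 4.1]{P}.
\begin{itemize}
\item An additive presheaf is a sheaf if and only if it sends $\F$-exact sequences to fiber sequences \cite[Theorem 2.8]{P}. In particular, limits and colimits in $\syn$ are computed objectwise.
\item For $A\in\SH^\omega$, the sheafification $\nu A$ of $\tau_{\geq0}\map(-,A)$ corepresents evaluation at $A$. In particular, the objects $\nu A$ generate $\syn$.
\item The category $\syn$ is a symmetric monoidal localization of the category of presheaves of spectra on $\SH^\omega$ with the Day convolution.
\end{itemize}
The parameter $\lambda$ is the canonical comparison map $\Sigma\nu(\Sigma^{-1}\sph)\to\nu\sph$.

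\begin{thm}\label{main}
The formula $\Theta(E)(A)\coloneqq\map(\psi A,E)$ defines a symmetric monoidal equivalence
$$\Theta:\SH^{iso}_{cell}(\R)\xrightarrow{\simeq}\syn.$$
It sends a pure object $P$ to $\nu(\rr P)$, and $\rho$ to $\pm\lambda$.
\end{thm}
\begin{proof}
By Proposition \ref{finite}, $\Theta(E)$ is an additive sheaf. The functor $\Theta$ preserves limits, and it preserves colimits because pure objects are compact. Its left adjoint $\Psi$ satisfies $\Psi\nu\simeq\psi$. As $\psi$ is symmetric monoidal, so is $\Psi$, by the universal property of the Day convolution.

We claim that the unit $\nu A\to\Theta(\psi A)$ is an equivalence. Since $\psi$ is fully faithful, this map is the sheafification of
$$\tau_{\geq0}\map(\psi(-),\psi A)\to\map(\psi(-),\psi A).$$
The cofiber of the latter is bounded above, so it sheafifies to zero if its homotopy presheaves do. We therefore have to show that every map $f:\psi B\to\Sigma^i\psi A$ with $i>0$ vanishes on a cover of $B$. By Lemma \ref{cob}(2) and compactness, $f$ becomes null in $\Sigma^iM_n\wedge\psi A$ for some $n$. By duality, $f$ is annihilated by the map of pure objects $M_n^\vee\wedge\psi B\to\psi B$. This map realizes to a cover of $B$, because the unit $\sph\to\rr M_n$ is injective in mod 2 homology by the Thom isomorphism. The claim follows.

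Since the $\nu A$ generate $\syn$ and both functors preserve colimits, $\Psi$ is fully faithful. Its image is a localizing subcategory containing every $T^q$, so $\Psi$ and $\Theta$ are inverse equivalences.

Finally, $\Psi(\lambda)$ is the comparison map $\Sigma\psi(\Sigma^{-1}\sph)\to\psi(\sph)$, that is, a map $\Sigma T^{-1}\to\un^{iso}$. Its realization is an equivalence, and so is that of $\rho$. By Proposition \ref{ff}, both maps generate $\pi_{-1,-1}(\un^{iso})\cong\Z$, so they agree up to a sign.
\end{proof}

\begin{rem}
The functor $\Theta^*$ of \cite[Section 7]{T} also preserves colimits and restricts to $\nu\circ\rr$ on $\Pu$, so it agrees with $\Theta$. The two fibers of the deformation can now be read off from the known ones for $\syn$ \cite[Section 4]{P}. Inverting $\rho$ in $\SH^{iso}_{cell}(\R)$ gives $\SH$. The cofiber $\un^{iso}/\rho$ is an $E_\infty$-algebra, and its cellular modules form Hovey's stable derived category of comodules over the dual Steenrod algebra.
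\end{rem}

\section{Real closed fields}

The definition of $\un^{iso}$ makes sense over any real closed field $k$, and it commutes with base change. Weierstrass approximation is not available over non-archimedean fields, so we show instead that $\SH^{iso}_{cell}(k)$ does not depend on $k$. We quote two further results.

\begin{enumerate}
\item[(E)] On a one-dimensional algebraic subset of $k^n$, every set $\{f_1>0,\dots,f_r>0\}$ is defined by a single strict polynomial inequality \cite[Theorem 6.5.1]{BCR}.

\item[(F)] For $E\in\SH(k)$, the groups $M_j(K)\coloneqq\pi_{-j,-j}(E_K)$, with $K/k$ a finitely generated field extension, form a Milnor-Witt cycle module \cite[Section 3]{F2}. In particular, on a smooth proper curve the transfers to $k$ of the residues $\partial_z$ of a generic class add up to zero \cite[Section 4]{F1}. Here we normalize the residues by choosing a non-zero rational differential form.
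\end{enumerate}

\begin{lem}\label{curve}
Let $C$ be a smooth connected curve over $k$, let $E\in\SH^{iso}(k)$, and let $\xi\in[C_+,E]$. If $a$ and $b$ lie in the same semialgebraically connected component of $C(k)$, then $\xi(a)=\xi(b)$ in $\pi_{0,0}(E)$.
\end{lem}
\begin{proof}
We may assume that $a$ and $b$ are the two ends of a closed semialgebraic arc $I\subset C(k)$. Let $\overline C$ be the smooth completion of $C$, let $V\subset\overline C$ be an affine open set containing $\overline C(k)$, and put $D\coloneqq\overline C(k)\setminus C(k)$.

Up to finite sets, the subsets $\{f>0\}$ of $V(k)$ are closed under complements and, by (E), under intersections. Hence some $f\in\mathcal O(V)$ is negative on $I$ and positive off $I$, with finitely many exceptions. The only $k$-points where $f$ has odd order are $a$ and $b$. For $z\in V(k)$, the sum of the squares of generators of the ideal of $z$ has a double zero at $z$ and no other zero in $V(k)$. After dividing by such functions, $f$ has simple zeros at $a$ and $b$ and is a unit at all other $k$-points. It is then positive on $D$. After multiplying by a suitable $\delta+g^2$, with $\delta>0$ in $k$ and $g\in\mathcal O(V)$, we also have $f=1$ on $D$.

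Apply (F) to $[f]\xi\in M_1(k(C))$. At a closed point with residue field $k(\sqrt{-1})$, the residue vanishes because $E$ is isotropic. At a $k$-point $z\neq a,b$, it is a multiple of $[f(z)]\partial_z\xi$. This is zero, since $\partial_z\xi=0$ for $z\in C$ and $[f(z)]=0$ for $z\in D$. The two remaining residues give
$$\varepsilon_a\xi(a)+\varepsilon_b\xi(b)=0,$$
where $\varepsilon_a$ and $\varepsilon_b$ are units of $\mathrm{GW}(k)$ that do not depend on $\xi$. Replacing $\xi$ with $\xi-\xi(b)$ yields $\xi(a)=\xi(b)$.
\end{proof}

\begin{thm}\label{closed}
For every extension $k\subset k'$ of real closed fields, base change is a symmetric monoidal equivalence $\SH^{iso}_{cell}(k)\simeq\SH^{iso}_{cell}(k')$ that preserves $\rho$. Consequently, Theorem \ref{intro} holds over every real closed field.
\end{thm}
\begin{proof}
Base change is symmetric monoidal, and it preserves $\rho$, colimits and the compact generators. So it suffices to show that $\pi_{0,0}(E)\to\pi_{0,0}(E_{k'})$ is bijective for every $E\in\SH^{iso}(k)$. By continuity of $\SH(-)$ and induction, we may assume that $k'/k$ has transcendence degree one. Then $\pi_{0,0}(E_{k'})\cong\colim_C[C_+,E]$, where $C$ runs over the smooth affine curves with $\mathcal O(C)\subset k'$. Let $a\in C(k')$ be the tautological point. By the Tarski-Seidenberg principle \cite[Section 5.3]{BCR}, its semialgebraically connected component contains a point $b\in C(k)$. The point $b$ splits $\pi_{0,0}(E)\to[C_+,E]$, which gives injectivity. For $\xi\in[C_+,E]$, Lemma \ref{curve} over $k'$ shows that $\xi(a)=\xi(b)_{k'}$, which gives surjectivity.

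The last assertion follows from Theorem \ref{main}, since $\R$ and every other real closed field contain the field of real algebraic numbers.
\end{proof}

\end{document}
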